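\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bB}{\mathbb B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\p}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Stable nerve impulses in the three-dimensional cable model of a thin axon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the three-dimensional cable model of a nerve axon, in which the electric potential is harmonic inside and outside the axon and its jump across the membrane drives the ion channels. The usual reaction-diffusion equations of nerve conduction are the formal limit of this model for thin axons.

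We prove that every spectrally stable pulse of the one-dimensional equations gives rise to a locally unique, exponentially stable impulse on a sufficiently thin axon. The axon may be bent, twisted and slowly tapered, and may have any smooth, simply connected cross-section. For straight axons we compute the first correction to the speed, and for circular ones we show that the impulse is not exponentially localized.
\end{abstract}

\section{Introduction}

The conduction of impulses along a nerve axon is commonly described by the cable equations
\begin{equation}\label{eq:cable}
\begin{split}
\p_t v&=\p_x^2v+f(v,w),\\
\p_t w&=g(v,w),
\end{split}
\end{equation}
where $v(x,t)\in\R$ is the membrane potential and $w(x,t)\in\R^d$ collects the gating variables. The main examples are the Hodgkin-Huxley system \cite{HH} and the FitzHugh-Nagumo system, for which
\begin{equation}\label{eq:FHN}
f=v(1-v)(v-\alpha)-w,\qquad g=\varepsilon(v-\gamma_0w),\qquad 0<\alpha<\tfrac12 .
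\end{equation}
Eq.~\eqref{eq:cable} rests on two approximations: the potential is taken to be constant on each cross-section of the axon, and constant in the surrounding medium.

Without these approximations, the axon is a conducting body $D\subset\R^3$ in a conducting bath. The interior and exterior potentials $\phi_i,\phi_e$ are coupled across the membrane $\Gamma=\p D$ by
\begin{equation}\label{eq:3D}
\begin{aligned}
&\Delta\phi_i=0\ \text{ in }D,\qquad \Delta\phi_e=0\ \text{ in }\R^3\setminus\overline D,\\
&\phi_i-\phi_e=v,\qquad \p_\nu\phi_i=\sigma\,\p_\nu\phi_e&&\text{on }\Gamma,\\
&\p_tv=-\delta^{-1}\p_\nu\phi_i+f(v,w),\qquad \p_tw=g(v,w)&&\text{on }\Gamma.
\end{aligned}
\end{equation}
Here $\nu$ is the outward normal and $\sigma=\sigma_e/\sigma_i>0$ is the ratio of the conductivities. If $r_0$ is a typical radius, $\tau$ a typical time and $C_m$ the specific capacitance, then $\delta=(r_0C_m/\sigma_i\tau)^{1/2}$ and the unit of length is $r_0/\delta$. Thus $D$ has thickness of order $\delta$. Even for the giant axon of the squid, $\delta$ is only a few hundredths. Eq.~\eqref{eq:3D} is known as the \textbf{three-dimensional cable model}, and also as the volume conductor or EMI model.

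The pulses of Eq.~\eqref{eq:cable} have been studied extensively. Their existence for slow recovery is due to Hastings \cite{Ha} and Carpenter \cite{Ca}. Spectral stability implies nonlinear stability (Evans \cite{Ev}, Ghazaryan, Latushkin and Schecter \cite{GLS}). The fast pulse of the FitzHugh-Nagumo system is spectrally stable (Jones \cite{Jo}, Yanagida \cite{Ya}; for other parameter ranges, Arioli and Koch \cite{AK}, Carter, de Rijk and Sandstede \cite{CRS}).

Much less is known about Eq.~\eqref{eq:3D}. Its relation to cable theory has been examined through explicit solutions of the linear field equations (Clark and Plonsey \cite{CP}, Eisenberg and Johnson \cite{EJ}) and through formal asymptotics (Barcilon, Cole and Eisenberg \cite{BCE}, Mori \cite{Mo}). For bounded cells the initial-value problem is well understood (Colli Franzone and Savar\'e \cite{CS}, Veneroni \cite{Ve}, Matano and Mori \cite{MM}). Jerez-Hanckes, Pettersson and Rybalko \cite{JPR} derived a cable equation from a three-dimensional model of a myelinated axon, on bounded time intervals. However, we know of no proof that Eq.~\eqref{eq:3D} has a propagating impulse, even on a circular cylinder. One difficulty is that the map $v\mapsto\p_\nu\phi_i$ is a nonlocal operator of order one, which in general has no maximum principle \cite{MM}. Another is that its kernel decays only algebraically.

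Two other lines of work are close to ours. Talidou, Burchard and Sigal \cite{TBS} replaced $\p_x^2$ in the FitzHugh-Nagumo system by the Laplace-Beltrami operator of a surface of revolution. On a round cylinder the one-dimensional pulse remains an exact solution of that model. They proved that it is stable if the cylinder is thin, and that solutions stay near the family of pulses if the radius is almost constant. For nonlocal coupling on the line, Faye and Scheel \cite{FS} constructed pulses, and Schouten-Straatman and Hupkes \cite{SH} proved stability on lattices. Both of these results assume that the coupling decays exponentially.

Starting from any spectrally stable pulse of Eq.~\eqref{eq:cable}, we prove that
\begin{enumerate}[(i)]
\item on a thin axon, which may be bent, twisted and slowly tapered, Eq.~\eqref{eq:3D} has an impulse that travels the whole length of the axon, is locally unique up to a shift in time, and attracts nearby solutions at an exponential rate;
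\item on a straight uniform axon this impulse is a traveling wave, whose speed differs from the cable speed by an explicit multiple of $\delta^2\log\delta^{-1}$, up to $O(\delta^2)$.
\end{enumerate}

\subsection{Main results}

Write $u=(v,w)$, $F=(f,g)$ and $E=\diag(1,0,\dots,0)$. We assume that $F$ is smooth and $F(0)=0$. A \textbf{pulse} is a nonzero solution $U(x-ct)$ of Eq.~\eqref{eq:cable}, with $c>0$, such that $U=(V,W)$ and its derivatives decay exponentially. The linearization about $U$ is the operator
$$
L:=E\p_x^2+c\p_x+F'(U)
$$
on $L^2(\R)$. We call the pulse \textbf{spectrally stable} if the eigenvalues of the matrix $g_w(0)$ have negative real parts, $0$ is an algebraically simple eigenvalue of $L$, and the rest of the spectrum of $L$ lies in a half-plane $\Re\lambda\le-\beta_0<0$. In that case, $\psi=(\psi_1,\psi_2)$ denotes the solution of $L^*\psi=0$ with $\int U'\cdot\psi\,dx=1$. We set $U_h:=U(\cdot-h)$ and $\cM:=\{U_h\mid h\in\R\}$.

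Next we describe the axon. Let $\bB\subset\R^2$ be the unit disk, and let
$$
D:=\Psi(\bB\times\R),\qquad \Psi(y,x):=\gamma(x)+\delta\,Y(y,x),
$$
where $\gamma:\R\to\R^3$ and $Y:\overline\bB\times\R\to\R^3$ are smooth and $Y(y,x)\perp\gamma'(x)$. The rescaled cross-section $\Omega(x):=Y(\bB,x)$ has area $A(x)$ and perimeter $P(x)$. We fix the parametrization by requiring
\begin{equation}\label{eq:param}
|\gamma'|^2=A/P,\qquad |\p_\theta Y|=P/2\pi\quad\text{on }\p\bB=S^1,
\end{equation}
where $\theta$ is the angle on $S^1$. The shape $(\gamma,Y)$ is \textbf{$K$-regular} if $\|\gamma'\|_{C^{10}}+\|Y\|_{C^{10}}\le K$ and
$$
|\gamma(x)-\gamma(x')|\ge K^{-1}\min\{1,|x-x'|\},\qquad |Y(y,x)-Y(y',x)|\ge K^{-1}|y-y'| .
$$
The taper is measured by
$$
\eta:=\sup|m'|,\qquad m:=\sqrt{AP}.
$$
For circular cross-sections, $x$ is the electrotonic distance and $m$ is proportional to the power $3/2$ of the radius, as in Goldstein and Rall \cite{GR}.

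We use $(\theta,x)\in S^1\times\R$ as coordinates on $\Gamma$. Let $\|\cdot\|$ be the norm of $L^2(\frac{d\theta}{2\pi}dx)$, and let
$$
\|u\|_{H^s_\delta}:=\big\|(1-\p_\theta^2-\delta^2\p_x^2)^{s/2}u\big\|,\qquad
\|u\|_X^2:=\|\p_xu\|^2+\|u\|_{H^2_\delta}^2 .
$$
As a set, $X=H^2(S^1\times\R)$. We have $\|u\|_{L^\infty}\lesssim\|u\|_X\lesssim\|u\|_{H^2}$ uniformly in $\delta\le1$. Solutions of Eq.~\eqref{eq:3D} are understood as mild solutions with values in $X$ and potentials of finite energy, see Subsection~\ref{sec:prelim}. The symbol $o(1)$ denotes a quantity that tends to zero as $\delta+\eta\to0$, uniformly over all $K$-regular shapes.

\begin{theorem}[Stable impulse, thin axon]\label{thm:main}
Let $U$ be a spectrally stable pulse of Eq.~\eqref{eq:cable}, and fix $\sigma>0$ and $K\ge1$. There are positive constants $\delta_*$, $r_*$, $\xi$ and $C$ such that the following holds for every $K$-regular shape and every $\delta>0$ with $\delta+\eta\le\delta_*$.
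\begin{enumerate}[(i)]
\item {\em (Existence.)} Eq.~\eqref{eq:3D} has a solution $u_*(t)$, defined for all $t\in\R$, with
$$
\sup_{t\in\R}\|u_*(t)-U_{x_*(t)}\|_X=o(1),\qquad \|\dot x_*-c\|_{L^\infty}=o(1)
$$
for some Lipschitz function $x_*$.
\item {\em (Stability.)} If $\|u_0-u_*(s)\|_X\le r_*$ for some $s\in\R$, then the solution $u(t)$ with initial value $u_0$ is global, and there is $s_*\in\R$ such that
\begin{equation}\label{eq:stab}
|s_*-s|+e^{\xi t}\|u(t)-u_*(t+s_*)\|_X\le C\|u_0-u_*(s)\|_X\qquad(t\ge0).
\end{equation}
\item {\em (Uniqueness.)} Every solution on $\R$ that stays within $X$-distance $r_*/2$ of $\cM$ for all $t\le0$ is a time translate of $u_*$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:nonlin}. The basin of attraction contains an $H^2$-neighborhood of $\cM$ whose size does not depend on $\delta$, and no symmetry is required of the perturbation. Curvature and twist need not be small, and the size of the cross-section may change by a large factor over long distances. By Eq.~\eqref{eq:param}, the speed of the impulse in arclength is $(c+o(1))\sqrt{A/P}$. This is the classical square root law for the conduction velocity.

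For the FitzHugh-Nagumo kinetics \eqref{eq:FHN}, with $\gamma_0>0$ small and $\varepsilon>0$ sufficiently small, the fast pulse satisfies the hypothesis by \cite{Jo,Ya}; see \cite[Section 2.2]{TBS} for the formulation in $L^2$. For other kinetics, including those of Hodgkin and Huxley, the theorem reduces the three-dimensional problem to the one-dimensional one, which we do not address.

\bigskip
Our second result concerns \textbf{straight} axons, where $\gamma(x)=(0,0,x)$ and $Y$ does not depend on $x$. Then $\eta=0$, and Eq.~\eqref{eq:param} requires $A=P$, which is achieved by the choice of $r_0$. A circular cross-section thus has radius $2$.

\begin{theorem}[Speed and tails, straight axon]\label{thm:straight}
On a straight axon with $\delta$ sufficiently small, the impulse of Theorem~\ref{thm:main} is a traveling wave, $u_*=U^\delta(\theta,x-c_\delta t)$, with speed
\begin{equation}\label{eq:speed}
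c_\delta=c-\frac{A}{2\pi\sigma}\Big(\int_\R\psi_1V''''\,dx\Big)\,\delta^2\log\frac1\delta+O(\delta^2).
\end{equation}
If the cross-section is a disk, then $U^\delta=(V^\delta,W^\delta)$ is independent of $\theta$, it does not decay exponentially, and
\begin{equation}\label{eq:tail}
\lim_{|x|\to\infty}|x|^5\,U^\delta(x)=-\frac{24\,\delta^2}{\sigma}\,F'(0)^{-1}E\int_\R U^\delta\,dx .
\end{equation}
\end{theorem}

Theorem~\ref{thm:straight} is proved in Section~\ref{sec:straight}. The factors $\sigma^{-1}$ show that both effects come from the resistance of the bath.

\subsection{Outline of the arguments}

Eliminating the potentials turns Eq.~\eqref{eq:3D} into the system $\p_tu=-E\Lambda u+F(u)$ on $\Gamma$. In the limit of a thin axon, $\Lambda$ instantly removes the angular dependence of $v$ and acts as $-\p_x^2$ on what remains. It has no effect on $w$. The limit problem therefore consists of the cable equation for $v$ together with a family of gating variables indexed by $\theta$. In Section~\ref{sec:lin} we show that the pulse is linearly stable for this larger system. As in \cite[Section 2]{TBS}, we separate the angular modes and apply the theorem of Gearhart and Pr\"uss to the zero mode.

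Section~\ref{sec:Lambda} contains the main estimates. Since $\Lambda$ and $-\p_x^2$ have different orders, neither is a small perturbation of the other. We prove nevertheless that for $t>0$ their semigroups are close in the operator norm of $X$, and that $e^{-t\Lambda}$ is bounded on $X$ uniformly in $\delta$ and $t$. The space $X$ is weak enough for this, and strong enough to be an algebra uniformly in $\delta$.

In Section~\ref{sec:nonlin} we compare the nonlinear evolutions in the static frame, where the linear part is sectorial, and iterate a finite-time estimate against the decay of the limit problem. This technique is taken from \cite[Section 4]{TBS}, where it confines solutions to a neighborhood of $\cM$. We also compare the derivatives of the two flows. The passage maps between successive sections transversal to $\cM$ are then contractions, and the impulse is their unique complete orbit. Section~\ref{sec:straight} combines uniqueness with Fourier analysis.

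\subsection{Preliminaries and notation}\label{sec:prelim}

The constants implied by $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on $F$, $U$, $\sigma$ and $K$, and in Section~\ref{sec:straight} on the cross-section. We always assume that $\delta$ is small in terms of these. Let $\Pi$ be the average over $\theta$, let $\Pi^\perp=1-\Pi$, and let $(\tau_hu)(\theta,x)=u(\theta,x-h)$. Operator norms are denoted like the norms of the underlying spaces.

The map $\Psi$ is an embedding, with
\begin{equation}\label{eq:embed}
|\Psi(y,x)-\Psi(y',x')|\gtrsim\delta|y-y'|+\min\{1,|x-x'|\}.
\end{equation}
Indeed, for $|x-x'|\le x_0$ the difference is the sum of the orthogonal vectors $\delta(Y(y,x)-Y(y',x))$ and $(x-x')\gamma'(x)$, up to $O((x_0+\delta)|x-x'|)$. This gives Eq.~\eqref{eq:embed} if $x_0$ is a small constant. For $|x-x'|\ge x_0$ the difference has length at least $K^{-1}x_0-2K\delta$.

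By Eq.~\eqref{eq:param}, the surface measure on $\Gamma$ satisfies
$$
\delta^{-1}dS=\rho\,\tfrac{d\theta}{2\pi}dx,\qquad \rho=m+O(\delta)\simeq1,\qquad|\p_x\rho|\lesssim1 .
$$
Let $\langle\cdot,\cdot\rangle_\rho$ be the corresponding inner product. Consider the functions $\phi=(\phi_i,\phi_e)$ that are locally $H^1$ up to $\Gamma$ on either side, and whose gradient and jump $[\phi]=\phi_i-\phi_e$ are square integrable. Modulo constants, they form a Hilbert space. Hence
\begin{equation}\label{eq:form}
a(v):=\delta^{-2}\min_{[\phi]=v}\Big(\int_D|\nabla\phi_i|^2+\sigma\int_{\R^3\setminus D}|\nabla\phi_e|^2\Big)
\end{equation}
is a closed, densely defined quadratic form (cf.~\cite{CS}). The minimizer, which we call the potential of $v$, solves the first two lines of Eq.~\eqref{eq:3D}. By Green's formula, the self-adjoint operator $\Lambda\ge0$ defined by $\langle\Lambda v,\chi\rangle_\rho=a(v,\chi)$ is $\Lambda v=\delta^{-1}\p_\nu\phi_i$. A \textbf{mild solution} of Eq.~\eqref{eq:3D} is a continuous $X$-valued solution of
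\begin{equation}\label{eq:mild}
u(t)=G(t)u_0+\int_0^tG(t-s)F(u(s))\,ds,\qquad G(t):=\diag(e^{-t\Lambda},1).
\end{equation}
The limit problem is obtained by replacing $G(t)$ with $G_0(t):=\diag(e^{t\p_x^2}\Pi,1)$.

Finally, $\|u\|_X\simeq\|u\|+\|\p_xu\|+\|\p_\theta^2u\|+\delta^2\|\p_x^2u\|$. Since $\sum_n\int(1+k^2+n^4)^{-1}dk$ is finite, the elements of $X$ are continuous and vanish at infinity, and $\|u\|_{L^\infty}\lesssim\|u\|_X$. The inequality $\|\p u\|_{L^4}^2\le3\|u\|_{L^\infty}\|\p^2u\|$, with $\p=\p_\theta$ or $\delta\p_x$, shows that $\|u\tilde u\|_X\lesssim\|u\|_X\|\tilde u\|_X$ and that composition with a smooth function vanishing at $0$ preserves bounded subsets of $X$. Consequently $F:X\to X$ is of class $C^1$, and $F$ and $F'$ are bounded and Lipschitz on bounded sets, uniformly in $\delta$.

\section{Linearized stability for the limit problem}\label{sec:lin}

The linearization of the limit problem along the pulse $U_{h+ct}$ is the family of operators $Z_h(t)$ on $X$ defined by
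\begin{equation}\label{eq:Z}
Z_h(t)=G_0(t)+\int_0^tG_0(t-s)F'(U_{h+cs})Z_h(s)\,ds .
\end{equation}
Let $\pi_h(z):=\int\Pi z(x)\cdot\psi(x-h)\,dx$. In this section we prove:

\begin{proposition}[Decay transversal to $\cM$]\label{prop:decay}
There are $C_0,\beta>0$, independent of $\delta$ and $h$, such that
$$
\|Z_h(t)z-\pi_h(z)U'_{h+ct}\|_X\le C_0e^{-\beta t}\|z\|_X\qquad(t\ge0).
$$
\end{proposition}

We use the Gearhart-Pr\"uss theorem \cite{Pr} in the following form. If the resolvent of the generator of a strongly continuous semigroup on a Hilbert space exists and is uniformly bounded for $\Re\lambda\ge-b$, then the semigroup is $O(e^{-bt})$.

\subsection{The gating variables and the zero mode}

Fix $\beta>0$ with $4\beta\le\beta_0$ and $|e^{tg_w(0)}|\lesssim e^{-4\beta t}$.

\begin{lemma}[Gating variables]\label{lem:gating}
The solution of $\p_t\Phi=g_w(U(x-ct))\Phi$, $\Phi(0,x)=1$, satisfies $|\p_x^j\Phi(t,x)|\lesssim e^{-4\beta t}$ for $j\le2$, $t\ge0$ and $x\in\R$.
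\end{lemma}

\begin{proof}
Since $c>0$, the matrix $g_w(U(x-ct))-g_w(0)$ and its $x$-derivatives are integrable in $t$, uniformly in $x$. Duhamel's formula and Gr\"onwall's inequality give the claim for $j=0$. The cases $j=1,2$ follow in the same way from the differentiated equation.
\end{proof}

Let $Qz:=z-\pi_0(z)U'$. This is the spectral projection of $L$ complementary to its kernel.

\begin{lemma}[Zero mode]\label{lem:zero}
For $j=0,1,2$ we have $\|e^{tL}Q\|_{H^j(\R)}\lesssim e^{-\beta t}$.
\end{lemma}

\begin{proof}
The operator $L$ is a bounded perturbation of $E\p_x^2+c\p_x$, so it generates a strongly continuous semigroup on each $H^j$. The operator $L_g:=c\p_x+g_w(U)$ generates the semigroup $w\mapsto\tau_{-ct}(\Phi(t,\cdot)w)$. By Lemma~\ref{lem:gating},
\begin{equation}\label{eq:Lg}
\|(\lambda-L_g)^{-1}\|\lesssim1\qquad(\Re\lambda\ge-2\beta).
\end{equation}
Let $(\lambda-L)(v,w)=p$ with $\lambda$ in this half-plane. The second component gives $\|w\|\lesssim\|v\|+\|p\|$. The first gives
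$$
\|v\|\lesssim\sup_{k\in\R}|\lambda+k^2-ick|^{-1}\,(\|v\|+\|w\|+\|p\|).
$$
The supremum tends to zero as $|\lambda|\to\infty$ in the half-plane, so $(\lambda-L)^{-1}$ is uniformly bounded there for large $|\lambda|$. On the range of $Q$ the resolvent is analytic in the whole half-plane. The Gearhart-Pr\"uss theorem yields $\|e^{tL}Q\|\lesssim e^{-2\beta t}$.

The equation $L^*\psi=0$ with $c\neq0$ shows that $\psi\in H^j$ for all $j$. For $z(t)=e^{tL}Qz_0$, integration by parts therefore gives $\|(1-Q)\p_x^jz\|\lesssim\|z\|$, while
$$
Q\p_x^jz(t)=e^{tL}Q\p_x^jz(0)+\int_0^te^{(t-s)L}Q\,[\p_x^j,F'(U)]z(s)\,ds .
$$
The commutator has order $j-1$. By induction, $\|z(t)\|_{H^j}\lesssim(1+t)^je^{-2\beta t}\|z_0\|_{H^j}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:decay}}

We may take $h=0$. All operators in Eq.~\eqref{eq:Z} commute with $\Pi$. On the range of $\Pi$ we have $Z_0(t)=\tau_{ct}e^{tL}$ and $\|z\|_X\simeq\|z\|_{H^1}+\delta^2\|z\|_{H^2}$, so the claim follows from Lemma~\ref{lem:zero}. If $\Pi z=0$ and $z=(v,w)$, then $\pi_0(z)=0$ and $Z_0(t)z=(0,\Phi(t,\cdot)w)$, so the claim follows from Lemma~\ref{lem:gating}. \hfill$\Box$

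\section{The membrane operator on a thin axon}\label{sec:Lambda}

The following proposition is all that the proof of Theorem~\ref{thm:main} needs to know about the three-dimensional geometry.

\begin{proposition}[Approximation of the semigroup]\label{prop:semi}
The operators $e^{-t\Lambda}$ form a strongly continuous analytic semigroup on $X$, with
\begin{equation}\label{eq:bounded}
\|t^j\p_t^je^{-t\Lambda}\|_X\lesssim1\qquad(t>0,\ j=0,1,2).
\end{equation}
Moreover, uniformly for $t$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{eq:conv}
\big\|t^j\p_t^j\big(e^{-t\Lambda}-e^{t\p_x^2}\Pi\big)\big\|_X=o(1)\qquad(j=0,1).
\end{equation}
\end{proposition}

For the Neumann Laplacian on thin domains, comparisons of this kind go back to Hale and Raugel \cite{HR}.

\subsection{Uniform estimates}

Set $M:=\delta^2\Lambda$ and $\nabla_\delta:=(\p_\theta,\delta\p_x)$.

\begin{lemma}[Elliptic estimates]\label{lem:ell}
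For $0\le s\le\frac52$, the domain of $M^s$ is $H^s_\delta$, and $\|(1+M)^sv\|\simeq\|v\|_{H^s_\delta}$. Furthermore,
\begin{equation}\label{eq:grad}
\|\nabla_\delta v\|_{H_\delta^{-1/2}}\lesssim\delta\,a(v)^{1/2},\qquad
\|\nabla_\delta v\|_{H_\delta^{3/2}}\lesssim\delta\,\|\Lambda^{1/2}(1+M)^2v\| .
\end{equation}
In particular, $\|\Pi^\perp v\|\lesssim\delta\,a(v)^{1/2}$.
\end{lemma}

\begin{proof}
Dilate $\R^3$ by the factor $\delta^{-1}$. Then $Mv$ becomes the normal derivative of $\phi_i$. Up to the common factor $\delta^{1/2}$, the norm of $H^s_\delta$ is equivalent to the standard Sobolev norm on the dilated surface $\tilde\Gamma$, and $\|M^{1/2}v\|$ is equivalent to $\|\nabla\phi\|_{L^2}$. The parametrization $(y,\zeta)\mapsto\delta^{-1}\Psi(y,\delta\zeta)$ has bounded derivatives of orders $1$ to $10$. By Eq.~\eqref{eq:embed}, we can therefore cover $\tilde\Gamma$ by balls $O$ of a fixed radius, such that the doubled balls $2O$ have bounded overlap and $\tilde\Gamma$ is a graph with uniform bounds near each of them.

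The trace theorem and Poincar\'e's inequality, applied on each side, give a constant $c_O$ such that
$$
\|v-c_O\|_{H^{1/2}(\tilde\Gamma\cap O)}\lesssim\|\nabla\phi\|_{L^2(2O)} .
$$
Squaring and summing over the cover, we obtain the first bound in Eq.~\eqref{eq:grad}, and also $\|v\|_{H^{1/2}_\delta}\lesssim\|(1+M)^{1/2}v\|$. For the reverse inequality, take an $H^1$-extension of $v$ as $\phi_i$, and $\phi_e=0$, in Eq.~\eqref{eq:form}. This settles the case $s=\frac12$.

For $s=\frac12$ and $s=\frac32$, we have the local estimates
\begin{align*}
\|\nabla_{\tilde\Gamma}v\|_{H^s(\tilde\Gamma\cap O)}&\lesssim\|\p_\nu\phi_i\|_{H^s(\tilde\Gamma\cap2O)}+\|\nabla\phi\|_{L^2(2O)},\\
\|\p_\nu\phi_i\|_{H^s(\tilde\Gamma\cap O)}&\lesssim\|v\|_{H^{s+1}(\tilde\Gamma\cap2O)}+\|\nabla\phi\|_{L^2(2O)},
\end{align*}
where the left side is finite whenever the right side is. The first is the boundary regularity estimate for the Neumann problem, applied to $\phi_i$ and $\phi_e$ separately after subtracting a constant from each. The second is the regularity estimate for the transmission problem with jump $v$ and continuous flux, applied to $\phi$ minus a constant. See \cite[Theorems 4.18 and 4.20]{Mc}.

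Summing over the cover, we pass from $s=\frac12$ to $s=\frac32$ and then to $s=\frac52$. The remaining values of $s$ follow by interpolation with $s=0$. The first local estimate also gives
$$
\|\nabla_\delta v\|_{H^{3/2}_\delta}\lesssim\|(1+M)^{3/2}Mv\|+\|M^{1/2}v\|\lesssim\|M^{1/2}(1+M)^2v\|,
$$
which is the second bound in Eq.~\eqref{eq:grad}. Finally, Fourier expansion shows that $\|\Pi^\perp v\|\lesssim\|\nabla_\delta v\|_{H^{-1/2}_\delta}$.
\end{proof}

Lemma~\ref{lem:ell} controls $\delta\p_xv$, but not $\p_xv$. For the latter we use difference quotients along the axon.

\begin{lemma}[$\Lambda$ is uniformly sectorial on $X$]\label{lem:sect}
For $\lambda\ne0$ with $|\arg\lambda|\le\frac{3\pi}4$ we have $\|(\lambda+\Lambda)^{-1}\|_X\lesssim|\lambda|^{-1}$.
\end{lemma}

\begin{proof}
The bound in $H^2_\delta$ follows from Lemma~\ref{lem:ell} and the spectral theorem. It remains to estimate $\p_xv$ for $v=(\lambda+\Lambda)^{-1}p$.

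By Eq.~\eqref{eq:embed}, the displacement $\Psi(y,x)\mapsto\Psi(y,x+h)-\Psi(y,x)$ has Lipschitz constant $O(|h|)$ on $\overline D$. Extend it to $\R^3$ with Lipschitz constant $O(|h|)$, and add the identity. For small $h$, the result is a bi-Lipschitz bijection of $\R^3$ with constants $1+O(|h|)$. It preserves $D$ and its complement, and it shifts the coordinate $x$ on $\Gamma$ by $h$. Transporting potentials by this map and its inverse, we find that $|a(\tau_h\chi)-a(\chi)|\lesssim|h|\,a(\chi)$ for all $\chi$. By polarization,
$$
|a(\tau_hv,\tau_h\chi)-a(v,\chi)|\lesssim|h|\,a(v)^{1/2}a(\chi)^{1/2}.
$$
The analogous bound holds for $\langle\cdot,\cdot\rangle_\rho$, because $\p_x\rho$ is bounded.

Now $a(v,\chi)=\langle p-\lambda v,\chi\rangle_\rho$, with $\|p-\lambda v\|\lesssim\|p\|$ and $a(v)\lesssim|\lambda|^{-1}\|p\|^2$. Let $z=\tau_hv-v$. Subtracting the equation with $\chi=z$ from the one with $\chi=\tau_{-h}z$ yields
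$$
\big|\lambda\langle z,z\rangle_\rho+a(z)\big|\lesssim\big(\|\tau_hp-p\|+|h|\|p\|\big)\|z\|+|h||\lambda|^{-1/2}\|p\|\,a(z)^{1/2}.
$$
In the sector, the left side is comparable to $|\lambda|\|z\|^2+a(z)$. Hence $|\lambda|\|z\|\lesssim|h|(\|\p_xp\|+\|p\|)$. Divide by $|h|$ and let $h\to0$.
\end{proof}

\subsection{Comparison with the cable operator}

The next lemma justifies both approximations behind Eq.~\eqref{eq:cable}.

\begin{lemma}[Consistency]\label{lem:cons}
For real functions $b\in H^2(\R)$ and $\chi\in H^{1/2}_\delta$,
$$
\Big|a(b,\chi)+\int_\R(mb')'\,\Pi\chi\,dx\Big|\le o(1)\,\|b\|_{H^2}\,a(\chi)^{1/2}.
$$
\end{lemma}

\begin{proof}
By density and homogeneity we may assume that $b\in C_c^\infty(\R)$, $\|b\|_{H^2}\le1$ and $a(\chi)\le1$. Let $\phi$ be the potential of $\chi$, so that $\|\nabla\phi\|_{L^2}\lesssim\delta$. Let $p_i(x)$ and $p_e(x)$ be the $\theta$-averages of its two traces. Then $\Pi\chi=p_i-p_e$.

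{\em The interior.} The minimizer $\phi$ is orthogonal in energy to all functions without a jump. To compute $a(b,\chi)$, we may therefore pair $\phi$ with any function whose jump is $b$. We choose $b(x)$ in $D$ and $0$ outside. The level sets of $x$ lie in the normal planes of $\gamma$, so $\nabla x=\gamma'/(\gamma'\cdot\p_x\Psi)$. The Jacobian of $\Psi$ is $\delta^2\kappa\,\gamma'\cdot\p_x\Psi$, where
$$
\kappa:=\frac{|\p_{y_1}Y\times\p_{y_2}Y|}{|\gamma'|},\qquad\int_\bB\kappa\,dy=\frac A{|\gamma'|}=m .
$$
In particular, $\|(\nabla\phi_i)\circ\Psi\|_{L^2(\bB\times\R)}\lesssim1$. Since $\gamma'=\p_x\Psi+O(\delta)$,
$$
a(b,\chi)=\int_{\bB\times\R}\kappa b'\,\gamma'\cdot(\nabla\phi_i)\circ\Psi
=-\int_{\bB\times\R}\p_x(\kappa b')\,\phi_i\circ\Psi+O(\delta).
$$
Poincar\'e's inequality on $\bB$ gives $\|\phi_i\circ\Psi-p_i\|_{L^2}\lesssim\|\nabla_y(\phi_i\circ\Psi)\|_{L^2}\lesssim\delta$. Therefore
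$$
a(b,\chi)=-\int(mb')'p_i\,dx+O(\delta).
$$

{\em The exterior.} It remains to show that $\int(mb')'p_e\,dx=o(1)$. Identify the normal planes with $\R^2$ through a parallel orthonormal frame $e_1,e_2$. Fix $\ell\ge2K$, and set
$$
\Theta(y,x):=\gamma(x)+\delta\big(y_1e_1(x)+y_2e_2(x)\big),\qquad|y|<2\ell .
$$
If $\delta$ is small in terms of $\ell$, then $\Theta$ is injective, by the argument for Eq.~\eqref{eq:embed}. Moreover, its Jacobian is $\simeq\delta^2$ and $|\p_x\Theta|\lesssim1$, with constants independent of $\ell$. It maps the points with $y\notin\overline{\Omega(x)}$ into the exterior of $D$. Let $q(x)$ be the mean of $\phi_e\circ\Theta$ over the annulus $\ell<|y|<2\ell$. By the Cauchy-Schwarz inequality,
$$
\|q'\|\lesssim(\ell\delta)^{-1}\|\nabla\phi_e\|_{L^2}\lesssim\ell^{-1}.
$$
The planar domains $\{|y|<2\ell\}\setminus\overline{\Omega(x)}$ belong to a $C^2$-compact family of connected domains. The trace and Poincar\'e inequalities thus hold on them with a constant $C_\ell$ that depends only on $\ell$ and $K$. This gives $\|p_e-q\|\lesssim C_\ell\|\nabla\phi_e\|_{L^2}\lesssim C_\ell\delta$. Hence
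$$
\Big|\int(mb')'p_e\Big|\le\Big|\int mb'q'\Big|+\Big|\int(mb')'(p_e-q)\Big|\lesssim\ell^{-1}+C_\ell\delta .
$$
Since $\ell$ can be taken arbitrarily large, the claim follows.
\end{proof}

\begin{lemma}[Comparison of the resolvents]\label{lem:res}
Let $R:=(1+\Lambda)^{-1}$ and $R_0:=(1-\p_x^2)^{-1}\Pi$. Then $\|(1+\Lambda)^{1/2}(R-R_0)\|=o(1)$.
\end{lemma}

\begin{proof}
Let $p$ be real with $\|p\|\le1$, and set $b=R_0p$, $\chi=b-Rp$ and $n^2=a(\chi)+\langle\chi,\chi\rangle_\rho$. Using Lemma~\ref{lem:cons}, $\rho=m+O(\delta)$ and $b-b''=\Pi p$, we compute
$$
n^2=a(b,\chi)+\langle b-p,\chi\rangle_\rho
=-\int m'b'\,\Pi\chi\,dx-\iint m\,p\,\Pi^\perp\chi\,\tfrac{d\theta}{2\pi}dx+o(1)\,n .
$$
The first integral is $O(\eta n)$. The second is $O(\delta n)$ by Lemma~\ref{lem:ell}. Thus $n=o(1)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:semi}}

Since $X$ is the domain of $\Lambda^2$, the semigroup is strongly continuous on $X$. Analyticity and Eq.~\eqref{eq:bounded} follow from Lemma~\ref{lem:sect} and the contour integral representation of the semigroup.

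For Eq.~\eqref{eq:conv}, write $(-t\lambda)^je^{-t\lambda}=s\,\varphi_t(s)$ with $s=(1+\lambda)^{-1}$. As $t$ ranges over a compact subset of $(0,\infty)$, the functions $\varphi_t$ form a compact subset of $C[0,1]$. Given $p$ with $\|p\|\le1$, we have to estimate
$$
z:=R\varphi_t(R)p-R_0\varphi_t(R_0)p=R\big(\varphi_t(R)-\varphi_t(R_0)\big)p+(R-R_0)\varphi_t(R_0)p .
$$
The operators $R$ and $R_0$ are self-adjoint for uniformly equivalent inner products, their spectra lie in $[0,1]$, and $\|R-R_0\|=o(1)$. Approximating $\varphi_t$ by polynomials, we get $\|\varphi_t(R)-\varphi_t(R_0)\|=o(1)$. By Lemma~\ref{lem:res}, $\|z\|+a(z)^{1/2}=o(1)$.

The first bound in Eq.~\eqref{eq:grad} now gives $\delta^{-1}\|\nabla_\delta z\|_{H^{-1/2}_\delta}=o(1)$. On the other hand, $\delta^{-1}\|\nabla_\delta z\|_{H^{3/2}_\delta}$ is bounded. For the term $R\varphi_t(R)p$ this follows from the second bound in Eq.~\eqref{eq:grad}, and for $R_0\varphi_t(R_0)p$ from the smoothing property of the heat equation. By interpolation,
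$$
\|z\|_X\lesssim\|z\|+\delta^{-1}\|\nabla_\delta z\|_{H^1_\delta}=o(1).
$$
Since $\|p\|\le\|p\|_X$, this proves Eq.~\eqref{eq:conv}. \hfill$\Box$

\section{Existence and nonlinear stability on a thin axon}\label{sec:nonlin}

By Proposition~\ref{prop:semi} and Picard iteration, Eq.~\eqref{eq:mild} defines a local semiflow $S_t$ on $X$, and a solution can be continued as long as it remains bounded. Since the semigroup is analytic, $(t,u_0)\mapsto S_t(u_0)$ is of class $C^1$ for $t>0$ \cite[Section 3.4]{He}.

\subsection{Comparison on bounded time intervals}

\begin{lemma}[$C^1$-closeness of the flows]\label{lem:flow}
For every $T\ge1$ there are $r_T,C_T>0$ such that the following holds for $\delta+\eta$ sufficiently small. If $h\in\R$ and $r:=\|u_0-U_h\|_X\le r_T$, then $u(t)=S_t(u_0)$ exists on $[0,4T]$, and $\|DS_t(u_0)\|_X\le C_T$ on this interval. For $t\in[T/2,4T]$,
$$
\|u(t)-U_{h+ct}\|_X+\|\p_tu(t)+cU'_{h+ct}\|_X+\|DS_t(u_0)-Z_h(t)\|_X\le C_Tr+o(1).
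$$
The term $o(1)$ depends on $T$, but not on $h$ or $u_0$.
\end{lemma}

\begin{proof}
Let $\omega(t):=\|G(t)-G_0(t)\|_X+t\|G'(t)-G_0'(t)\|_X$. By Proposition~\ref{prop:semi},
\begin{equation}\label{eq:omega}
\omega\lesssim1,\qquad\int_0^{4T}\omega\,dt=o(1),\qquad\sup_{[T/2,4T]}\omega=o(1).
\end{equation}
The pulse $U_{h+ct}$ solves Eq.~\eqref{eq:mild} with $G_0$ in place of $G$. Hence $e(t):=\|u(t)-U_{h+ct}\|_X$ satisfies
$$
e(t)\le C(r+\omega(t))+C\int_0^t\omega\,ds+C\int_0^t\|F(u(s))-F(U_{h+cs})\|_X\,ds .
$$
For $r\le1$, the first term is at most a fixed constant $C_1$. As long as $e\le C_1+2$, the Lipschitz bound for $F$ and Gr\"onwall's inequality yield
$$
e(t)\le C(r+\omega(t))+C_T\Big(r+\int_0^{4T}\omega\,ds\Big).
$$
If $r_T$ and $\delta+\eta$ are small, the right side is at most $C_1+1$. The solution therefore exists and obeys this bound on $[0,4T]$. This proves the estimate for $u(t)$, and also $\int_0^{4T}e\,dt\le C_Tr+o(1)$ after enlarging $C_T$.

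The derivative $DS_t(u_0)$ solves Eq.~\eqref{eq:Z} with $G$ and $u(s)$ in place of $G_0$ and $U_{h+cs}$. For the time derivative, differentiate the identity
$$
u(\lambda t)=G(\lambda t)u_0+\lambda\int_0^tG(\lambda(t-s))F(u(\lambda s))\,ds
$$
at $\lambda=1$. The implicit function theorem justifies this, because $G(\lambda t)$ is $C^1$ in $\lambda$ uniformly in $t$ by Eq.~\eqref{eq:bounded}. We find that $y(t):=t\,\p_tu(t)$ solves
\begin{align*}
y(t)=tG'(t)u_0&+\int_0^t\big(G(t-s)+(t-s)G'(t-s)\big)F(u(s))\,ds\\
&+\int_0^tG(t-s)F'(u(s))y(s)\,ds .
\end{align*}
The function $-ctU'_{h+ct}$ solves the corresponding equation for the limit problem. After subtraction, each of the quantities $\tilde e(t)=\|DS_t(u_0)-Z_h(t)\|_X$ and $\tilde e(t)=\|y(t)+ctU'_{h+ct}\|_X$ satisfies
$$
\tilde e(t)\le C_T\Big(r+\omega(t)+\int_0^t(\omega+e+\tilde e)\,ds\Big).
$$
Gr\"onwall's inequality and Eq.~\eqref{eq:omega} give the remaining claims.
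\end{proof}

\subsection{The passage maps}

Given $T$ and $r$, set $h_j:=jcT$ and consider the closed convex sets
$$
\Sigma_j:=\big\{u\in X\ \big|\ \pi_{h_j}(u-U_{h_j})=0,\ \|u-U_{h_j}\|_X\le r\big\}\qquad(j\in\Z).
$$
Fix $s_0\in(0,\frac12]$ such that $\pi_0(U'_{cs})\ge\frac34$ for $|s|\le s_0$.

\begin{lemma}[Contraction]\label{lem:contr}
One can choose $T\ge1$ and $r\in(0,r_T]$ such that, for $\delta+\eta$ sufficiently small, there are uniformly Lipschitz functions $\vartheta_j:\Sigma_j\to(T-s_0,T+s_0)$ for which
$$
\cP_j(u):=S_{\vartheta_j(u)}(u)
$$
maps $\Sigma_j$ into $\Sigma_{j+1}$ with Lipschitz constant $\frac12$. Moreover, $\vartheta_j(U_{h_j})=T+o(1)$ and $\|\cP_j(U_{h_j})-U_{h_{j+1}}\|_X=o(1)$, uniformly in $j$.
\end{lemma}

\begin{proof}
Let $C_2$ be an upper bound for $c\|U'\|_X+1$ that is independent of $\delta$, and let $C_3:=1+2C_2\|\psi\|/c$. Choose $T\ge1$ with $C_3C_0e^{-\beta T/2}\le\frac14$. Below we take first $r$ and then $\delta+\eta$ small in terms of $T$.

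For $u\in\Sigma_j$ and $|t-T|\le s_0$, let $H(t,u):=\pi_{h_{j+1}}(S_t(u)-U_{h_{j+1}})$. By Lemma~\ref{lem:flow} and the choice of $s_0$,
$$
\p_tH\le-\frac c2,\qquad\|\p_tS_t(u)\|_X\le C_2,\qquad|H(T,u)|\lesssim C_T\|u-U_{h_j}\|_X+o(1).
$$
Hence $H(\cdot,u)$ has exactly one zero $\vartheta_j(u)$ in $(T-s_0,T+s_0)$, and this zero is a $C^1$-function of $u$. The last two assertions of the lemma follow from the same bounds and Lemma~\ref{lem:flow}.

Let $\pi_{h_j}(z)=0$ and $z':=DS_t(u)z$, where $t=\vartheta_j(u)\ge T/2$. By Proposition~\ref{prop:decay} and Lemma~\ref{lem:flow},
$$
\|z'\|_X\le\big(C_0e^{-\beta T/2}+C_Tr+o(1)\big)\|z\|_X\le\frac1{2C_3}\|z\|_X .
$$
Implicit differentiation gives
$$
D\vartheta_j(u)z=-\frac{\pi_{h_{j+1}}(z')}{\p_tH},\qquad D\cP_j(u)z=z'+\big(D\vartheta_j(u)z\big)\,\p_tS_t(u).
$$
Thus $\vartheta_j$ is Lipschitz, and $\|D\cP_j(u)z\|_X\le C_3\|z'\|_X\le\frac12\|z\|_X$. Finally, $\|\cP_j(u)-U_{h_{j+1}}\|_X\le\frac r2+o(1)\le r$, so that $\cP_j(u)\in\Sigma_{j+1}$.
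\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $T$ and $r$ as in Lemma~\ref{lem:contr}.

{\em (i)} The map $(p_j)\mapsto(\cP_{j-1}(p_{j-1}))$ is a contraction on $\prod_j\Sigma_j$ with the supremum metric. It moves the sequence $(U_{h_j})$ by $o(1)$. Its fixed point therefore satisfies
$$
p_{j+1}=\cP_j(p_j),\qquad\sup_j\|p_j-U_{h_j}\|_X=o(1).
$$
Define times $t_j$ by $t_0=0$ and $t_{j+1}-t_j=\vartheta_j(p_j)=T+o(1)$. The formula $u_*(t):=S_{t-t_j}(p_j)$ for $t\in[t_j,t_{j+1}]$ defines a solution on all of $\R$. Let $x_*$ be the piecewise linear function with $x_*(t_j)=h_j$. Its slope is $c+o(1)$. For $t\in[t_j,t_{j+1}]$ we have $t-t_{j-1}\in[T/2,4T]$, and Lemma~\ref{lem:flow} with $u_0=p_{j-1}$ gives
\begin{equation}\label{eq:ustar}
\|u_*(t)-U_{x_*(t)}\|_X=o(1),\qquad\|\p_tu_*(t)\|_X\lesssim1 .
\end{equation}

{\em (ii)} Let $d_0:=\|u_0-u_*(s)\|_X\le r_*$, where $r_*$ is small in terms of $T$ and $r$. Lemma~\ref{lem:flow} applies with $h=x_*(s)$ to every point of the segment from $u_*(s)$ to $u_0$. Hence
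\begin{equation}\label{eq:short}
\|u(t)-u_*(s+t)\|_X\le C_Td_0\qquad(0\le t\le4T).
\end{equation}
Choose $j$ with $t_j-s\in[T,3T]$. The function $t\mapsto\pi_{h_j}(u(t)-U_{h_j})$ is $O(d_0)$ at $t=t_j-s$. Since $x_*(s)+c(t_j-s)=h_j+o(1)$, Lemma~\ref{lem:flow} shows that its derivative is at most $-c/2$ within distance $s_0$ of that time. It therefore vanishes at some $t_j'=t_j-s+O(d_0)$. By Eqs.~\eqref{eq:ustar} and \eqref{eq:short}, the point $q_j:=u(t_j')$ satisfies $\|q_j-p_j\|_X\lesssim d_0$, and so $q_j\in\Sigma_j$.

For $i\ge j$, set $q_{i+1}:=\cP_i(q_i)$ and $t'_{i+1}:=t'_i+\vartheta_i(q_i)$. Then $u$ is global, $u(t_i')=q_i$, and $\|q_i-p_i\|_X\lesssim2^{j-i}d_0$. Since the $\vartheta_i$ are uniformly Lipschitz, $t_i-t_i'$ converges to a limit $s_*$, with
$$
|t_i-t'_i-s_*|\lesssim2^{j-i}d_0,\qquad|s_*-s|\lesssim d_0 .
$$
For $t\in[t'_i,t'_{i+1}]$ we conclude that
\begin{align*}
\|u(t)-u_*(t+s_*)\|_X&\le\|S_{t-t'_i}(q_i)-S_{t-t_i'}(p_i)\|_X+\|u_*(t+t_i-t_i')-u_*(t+s_*)\|_X\\
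&\lesssim2^{j-i}d_0 .
\end{align*}
Here $t\le2T(i-j+3)$. The interval $[0,t_j']$ is covered by Eqs.~\eqref{eq:ustar} and \eqref{eq:short}. This proves Eq.~\eqref{eq:stab} with $\xi=(\log2)/(2T)$.

{\em (iii)} Let $u$ be a solution as in the statement. Since $x_*$ is onto, each $u(-n)$, $n\in\mathbb N$, lies within distance $r_*$ of some point of the orbit of $u_*$. By (ii), there are numbers $\hat s_n$ with
$$
\|u(t)-u_*(t+\hat s_n)\|_X\lesssim e^{-\xi(t+n)}\qquad(t\ge-n).
$$
The distance $\|U_h-U_{h'}\|$ is bounded below for $|h-h'|\ge1$. By Eq.~\eqref{eq:ustar}, the sequence $x_*(\hat s_n)$ is therefore bounded, and so is $\hat s_n$. If $\hat s$ is a limit point, then $u=u_*(\cdot+\hat s)$. \hfill$\Box$

\section{Traveling pulses on straight axons}\label{sec:straight}

From now on the axon is straight, with cross-section $\Omega$ and $A=P$. The weight $\rho$ is constant, and $\Lambda$ commutes with translations in $x$.

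\subsection{The profile}

\begin{lemma}[Traveling wave]\label{lem:tw}
We have $u_*(t)=\tau_{c_\delta t}U^\delta$, where $c_\delta=c+o(1)$, $\|U^\delta-U\|_X=o(1)$ and $\pi_0(U^\delta-U)=0$. For each $j$, the norm $\|\p_x^jU^\delta\|_X$ is bounded uniformly in $\delta$. If $\Omega$ is a disk, then $U^\delta$ does not depend on $\theta$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:main}(iii), $\tau_hu_*=u_*(\cdot+s(h))$ for every $h$. The number $s(h)$ is unique because $u_*$ is not periodic, and so $s$ is additive. By Eq.~\eqref{eq:ustar}, $|x_*(s(h))-h|\le1$. Thus $s$ is locally bounded, and $s(h)=h/c_\delta$ with $c_\delta=c+o(1)$. We take $U^\delta:=u_*(0)=p_0\in\Sigma_0$. For a disk, the same argument applied to rotations gives a bounded additive function, which must vanish.

The profile $U^\delta=(V^\delta,W^\delta)$ solves
\begin{equation}\label{eq:profile}
-E\Lambda U^\delta+c_\delta\p_xU^\delta+F(U^\delta)=0 .
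\end{equation}
Hence $\p_xW^\delta=-c_\delta^{-1}g(U^\delta)$ and
$$
\p_xV^\delta=\p_x(1+\Lambda-c_\delta\p_x)^{-1}\big(V^\delta+f(U^\delta)\big).
$$
The operator on the right has norm at most $c_\delta^{-1}$ on $L^2$ and commutes with $\p_x$ and $\Lambda$. By Lemma~\ref{lem:ell}, it is uniformly bounded on $X$. The bounds on $\p_x^jU^\delta$ follow by induction, since $X$ is an algebra.
\end{proof}

For $\kappa\ne0$, let $N_i(\kappa)$ and $N_e(\kappa)$ be the Neumann-to-Dirichlet operators of $-\Delta+\kappa^2$ in $\Omega$ and in $\R^2\setminus\overline\Omega$, each taken with the outward normal of its own domain. They are positive self-adjoint operators on $L^2(\p\Omega)$, and they decrease as $|\kappa|$ grows. By Eq.~\eqref{eq:param}, $\Pi$ is the average with respect to arclength.

\begin{lemma}[Neumann-to-Dirichlet operators]\label{lem:ND}
In operator norm, uniformly in $\kappa\neq0$,
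$$
N_i(\kappa)=\kappa^{-2}\,\Pi+O(1),\qquad N_e(\kappa)=\frac A{2\pi}\Big(\log_+\frac1{|\kappa|}\Big)\Pi+O(1).
$$
\end{lemma}

\begin{proof}
It suffices to estimate the quadratic forms. Let $(\cdot,\cdot)$ be the inner product of $L^2(\p\Omega)$, and let $(q,q)=1$. Note that $(\Pi q,q)=|(q,1)|^2/A$. In terms of the Neumann eigenvalues $\lambda_n$ and normalized eigenfunctions $\varphi_n$ of $\Omega$,
$$
(N_iq,q)=\frac{|(q,1)|^2}{A\kappa^2}+\sum_{n\ge1}\frac{|(q,\varphi_n)|^2}{\lambda_n+\kappa^2}.
$$
The sum is $O(1)$ by the trace and Poincar\'e inequalities.

For $N_e$, by monotonicity we may assume that $|\kappa|$ is small. Fix $y_0\in\Omega$, and consider the exterior solution $\varphi:=\frac1{2\pi}K_0(|\kappa||y-y_0|)$, where $K_0$ is the modified Bessel function. Its boundary values and its Neumann data $q_\kappa$ satisfy
$$
\varphi=\frac1{2\pi}\log\frac1{|\kappa|}+O(1),\qquad q_\kappa=O(1),\qquad(q_\kappa,1)=1-\kappa^2\int_\Omega\varphi=1+O(|\kappa|).
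$$
Write $q=\zeta q_\kappa+q^\circ$ with $(q^\circ,1)=0$, so that $\zeta=(q,1)+O(|\kappa|)$. Because $q^\circ$ has mean zero, $(N_eq_\kappa,q^\circ)=(\varphi,q^\circ)=O(1)$. For the same reason, the trace and Poincar\'e inequalities in an exterior collar of $\p\Omega$ bound the energy $(N_eq^\circ,q^\circ)$ by a constant times its square root. Therefore
$$
(N_eq,q)=|\zeta|^2(\varphi,q_\kappa)+O(1)=\frac{|(q,1)|^2}{2\pi}\log\frac1{|\kappa|}+O(1),
$$
as claimed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:straight}}

{\em The speed.} Let $J:=\Lambda V^\delta$. By Eq.~\eqref{eq:profile} and Lemma~\ref{lem:tw}, each $\|\p_x^jJ\|$ is bounded uniformly in $\delta$. Taking the Fourier transform in $x$ of the potential of $V^\delta$, we obtain
\begin{equation}\label{eq:ND}
\hat V^\delta(k)=\delta^2\big(N_i(\delta k)+\sigma^{-1}N_e(\delta k)\big)\hat J(k).
\end{equation}
Set $b_\delta:=\frac A{2\pi\sigma}\delta^2\log\frac1\delta$. Since $\big|\log_+\frac1{\delta|k|}-\log\frac1\delta\big|\le\big|\log|k|\big|$, Lemma~\ref{lem:ND} gives
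$$
\|\Pi^\perp V^\delta\|\lesssim\delta^2,\qquad -\p_x^2\Pi V^\delta=\Pi J-b_\delta\,\p_x^2\Pi J+O(\delta^2),
$$
where the error is measured in any fixed $H^j(\R)$. Substituting the second relation into itself and using $b_\delta^2\lesssim\delta^2$, we find that $-\Pi J=(\p_x^2+b_\delta\p_x^4)\Pi V^\delta+O(\delta^2)$.

Let $z=(z_1,z_2):=U^\delta-U$, and let $\cN=(\cN_1,\cN_2):=F(U+z)-F(U)-F'(U)z$, so that $|\cN|\lesssim|z|^2$. Applying $\Pi$ to Eq.~\eqref{eq:profile}, and $\Pi^\perp$ to its second component, yields
\begin{align}
L\Pi z+(c_\delta-c)U'&=-b_\delta E\p_x^4\Pi U^\delta-(c_\delta-c)\p_x\Pi z-\Pi\cN+O(\delta^2),\label{eq:mean}\\
\big(L_g+(c_\delta-c)\p_x\big)\Pi^\perp z_2&=-g_v(U)\Pi^\perp V^\delta-\Pi^\perp\cN_2 .\label{eq:perp}
\end{align}
Since $\Pi z$ lies in the range of $Q$, the $L^2$-norm of the left side of Eq.~\eqref{eq:mean} controls $\|\Pi z\|_{H^1}+|c_\delta-c|$. By Eq.~\eqref{eq:Lg}, $L_g:H^1(\R)\to L^2(\R)$ is invertible. As $c_\delta-c=o(1)$, the left side of Eq.~\eqref{eq:perp} controls $\|\Pi^\perp z_2\|$. The quadratic terms can be absorbed because $\|z\|_{L^\infty}+|c_\delta-c|=o(1)$. We obtain
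$$
\|z\|+\|\p_x\Pi z\|+|c_\delta-c|\lesssim b_\delta .
$$
Now pair Eq.~\eqref{eq:mean} with $\psi$ and integrate by parts:
$$
c_\delta-c=-b_\delta\int\psi_1''''\,(V+\Pi z_1)\,dx+O(b_\delta^2+\delta^2)=-b_\delta\int\psi_1V''''\,dx+O(\delta^2).
$$
This is Eq.~\eqref{eq:speed}.

\medskip
{\em The tails.} Let $\Omega$ be the disk of radius $2$. In this part $\delta$ is fixed, and constants may depend on it. By Eq.~\eqref{eq:ND} and separation of variables (cf.~\cite{CP}), $\Lambda$ acts on functions of $x$ as the Fourier multiplier
$$
\mu(k)=\delta^{-2}\Big(\frac{I_0(2\kappa)}{\kappa I_1(2\kappa)}+\frac{K_0(2\kappa)}{\sigma\kappa K_1(2\kappa)}\Big)^{-1},\qquad\kappa=\delta|k| .
$$
This function is smooth for $k\ne0$ and is a symbol of order one at infinity. Near zero, the series of the Bessel functions show that $\mu(k)/k^2$ is an analytic function of $k^2$ and $k^2\log|k|$, with
\begin{equation}\label{eq:mu}
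\mu(k)=k^2+\frac{2\delta^2}\sigma k^4\log|k|+\text{const}\cdot k^4+O(k^6\log^2|k|).
\end{equation}
Suppose that $U^\delta$ decays exponentially. Then $\hat V^\delta\not\equiv0$ is analytic near $0$, and by Eq.~\eqref{eq:profile} so is $\mu\hat V^\delta$. Hence $\mu$ is meromorphic near $0$, which contradicts Eq.~\eqref{eq:mu}.

To prove Eq.~\eqref{eq:tail}, let $B:=F'(0)$. The operator $L$ is Fredholm, so its symbol at infinity, $-k^2E+ick+B$, is invertible for all real $k$. For small $\delta$, we may therefore define a kernel $\cG$ by
$$
\hat\cG(k):=\big(\mu(k)E-ic_\delta k-B\big)^{-1}.
$$
Indeed, the inverse exists and is $O(|k|^{-1})$ for $c_\delta|k|>2|B|$, because $\mu$ is real. For bounded $k$ it exists because $\mu(k)\to k^2$ and $c_\delta\to c$ as $\delta\to0$. Near $k=0$, the function $\hat\cG$ is the sum of
$$
-\frac{2\delta^2}{\sigma}\,B^{-1}EB^{-1}\,k^4\log|k|,
$$
a constant multiple of $k^5\log|k|$, and a function with six integrable derivatives. At infinity it is a symbol of order $-1$. Away from $x=0$, the inverse Fourier transform of $k^4\log|k|$ is $\p_x^4(-\frac1{2|x|})=-12|x|^{-5}$. It follows that $\cG\in L^2\cap L^1$ and
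$$
\cG(x)=\frac{24\,\delta^2}\sigma\,B^{-1}EB^{-1}|x|^{-5}+O(|x|^{-6})\qquad(|x|\to\infty).
$$

Eq.~\eqref{eq:profile} reads $U^\delta=\cG*\cN_0$, where $\cN_0:=F(U^\delta)-BU^\delta=b(x)U^\delta$ for a continuous matrix function $b$ that vanishes at infinity. We transfer the decay of the kernel to the profile as in Bona and Li \cite{BL}. Convolution with $\cG$ is bounded on both $L^\infty$ and $(1+|x|)^{-5}L^\infty$. Split $b=b_1+b_2$, where $b_1$ has compact support and $b_2$ is so small that $u\mapsto\cG*(b_1U^\delta+b_2u)$ is a contraction on both spaces. Its fixed point in $L^\infty$ is $U^\delta$. Hence $U^\delta=O(|x|^{-5})$ and $\cN_0=O(|x|^{-10})$.

In the integral $\int\cG(x-x')\cN_0(x')\,dx'$, the region $|x'|\ge|x|/2$ contributes $O(|x|^{-10})$. Dominated convergence on the remaining region gives
$$
\lim_{|x|\to\infty}|x|^5U^\delta(x)=\frac{24\,\delta^2}\sigma\,B^{-1}EB^{-1}\int\cN_0\,dx .
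$$
Since $\int U^\delta\,dx=\hat\cG(0)\int\cN_0\,dx=-B^{-1}\int\cN_0\,dx$, this is Eq.~\eqref{eq:tail}. \hfill$\Box$

\end{document}
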